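\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}

\title{Tight Bounds on Exhaustive Search for Good Equilibria\\ in Games with Many Players}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how long a list of mixed profiles, fixed before the game is seen, must be to contain an approximate Nash equilibrium of near-optimal welfare for every game. For $n$ players, a fixed number $m$ of actions and any fixed error $\eps\in(0,1)$, the answer is $(\log n)^{((m-1)/2+o(1))n}$. For two-action games of size $N$, this is $N^{(1/2+o(1))\log\log\log N}$. The triple logarithm in the sampling algorithm of Babichenko, Barman and Peretz is therefore necessary for every oblivious algorithm with this welfare guarantee, even a randomized one. The lower bound is unconditional. For arbitrary $m$, we determine the exponent up to a factor $O(\log\log n)$, and up to a constant factor when $m\le(\log n)^{1-\Omega(1)}$ or $m\ge n^{\Omega(1)}$.

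The main tool is a family of $O(m\sqrt n)$ tests, each reading one round of play, that forces almost all players to follow prescribed mixed strategies with vanishing error. The same tests let a game with $n$ two-action players encode a gap 3SAT instance with $\Omega(n\log\log n)$ variables.
\end{abstract}

\tableofcontents

\section{Introduction}

We prove matching upper and lower bounds on the cost of finding a good approximate equilibrium by exhaustive search in normal-form games with many players.

Consider a game with $n$ players, $m$ actions each and payoffs in $[0,1]$, given as a table of $N=nm^n$ numbers. Call a mixed profile \emph{$\eps$-good} if it is an $\eps$-Nash equilibrium whose average payoff is at most $\eps$ below that of the best exact equilibrium. Let $S_\eps(n,m)$ be the least size of a set of profiles that contains an $\eps$-good profile of every such game. This is the number of candidates needed by an \emph{oblivious} algorithm, which uses the game only to check its candidates. We show that, for fixed $m$ and $\eps$,
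\[
S_\eps(n,m)=N^{\left(\frac{m-1}{2\log m}+o(1)\right)\log\log\log N}.
\]
To our knowledge, no superpolynomial lower bound was known for any fixed $m$. The question sits between three lines of work.

\begin{enumerate}[label=(\roman*),wide=0pt]
\item The first gives upper bounds by sampling. A strategy is \emph{$k$-uniform} if its probabilities are multiples of $1/k$. Following Alth\"ofer \cite{Alt94}, Lipton, Markakis and Mehta \cite{LMM03} showed that every equilibrium has a $k$-uniform approximation with almost the same payoffs. Babichenko, Barman and Peretz \cite{BBP17} reduced the required $k$ to $O(\log(nm))$ for fixed $\eps$. Enumeration then takes time $N^{O(\log\log N)}$ for $m=\mathrm{poly}(n)$, and $N^{O(\log\log\log N)}$ for fixed $m$. The last bound is so close to polynomial that one may suspect the union bound over the players to be wasteful.

\item The second gives lower bounds for two players. Daskalakis and Papadimitriou \cite{DP09} showed that oblivious algorithms need $m^{\Omega(\log m)}$ candidates; see also \cite{KM18}. Conditional lower bounds for finding good equilibria by arbitrary algorithms appear in \cite{HK11,BKW15,DFS16}. These constructions hide information in the support of a strategy, which requires many actions.

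\item The third asks what happens when $m$ is fixed and $n$ grows. Arieli and Babichenko \cite{AB17} asked whether a grid independent of $n$ always contains an approximate equilibrium. They showed that it does, and hence that $\mathrm{poly}(N)$ candidates suffice, if a small fraction of the players may have large regret.
\end{enumerate}

Our result shows that for good equilibria the union bound is not wasteful: no set of polynomial size works, whether it is a grid or not. The proof uses the welfare requirement, and gives no lower bound for finding an arbitrary approximate equilibrium.

\subsection{Technical Overview}

In Section~\ref{sec:upper} we prove the upper bounds. Replacing the $k+1$ possible frequencies of a coin by $O(\sqrt k)$ suitable values halves the exponent of \cite{BBP17} for fixed $m$.

Section~\ref{sec:pin} contains the main step. A player who observes the others can enforce one kind of constraint in equilibrium: that a given event be unlikely. We ask how tightly a few such constraints can confine a product distribution.

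\begin{theorem}[Informal; see Theorem~\ref{thm:pin}]
For every profile $x^*$ there are $O(m\sqrt n)$ events, each unlikely under $x^*$, such that any profile $x$ that makes none of them nearly certain satisfies
\[
\frac1n\sum_{i=1}^n\|x_i-x_i^*\|_2^2=O\Big(\frac{\log\log n}{\log n}\Big).
\]
\end{theorem}

To see the idea, let the actions be $\pm1$, let $y$ be the vector of their means, and let the target be $y^*=0$. A normalized Hadamard coefficient of the realized actions is approximately Gaussian. Its mean $z_j$ is the corresponding coefficient of $y$, and its variance is $1-\theta$, where $\theta=\|y\|_2^2/n$.

One event per coefficient forces each $z_j$ to be bounded by a constant. One further event checks that the realized coefficients, taken together, look like a sample from the standard Gaussian. To pass this check, the $z_j$ must supply the missing variance, so they must look like a Gaussian sample of variance $\theta$. But such a sample has unbounded tails, and the missing tails can be detected unless $\theta=O(\log\log n/\log n)$.

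In Section~\ref{sec:lower} we hand the events to $o(n)$ referees and compare volumes.

\begin{theorem}[Informal; see Theorem~\ref{thm:fixed}]
For fixed $m\ge2$ and $\eps\in(0,1)$, there are $c,C>0$ such that, for large $n$,
\[
\Big(\frac{c\log n}{\log\log n}\Big)^{(m-1)n/2}\le S_\eps(n,m)\le(C\log n)^{(m-1)n/2}.
\]
\end{theorem}

Theorem~\ref{thm:general} treats all $m$. In particular, it shows that the bound $N^{O(\log\log N)}$ is also tight when $m=n^{\Theta(1)}$.

\subsection{Applications}

The bounds for fixed $m$ also hold for finding a near-optimal joint punishment of one player (Section~\ref{sec:minmax}).

For algorithms that are not oblivious we prove a reduction (Section~\ref{sec:sat}). It maps a gap 3SAT instance with $L$ variables to a two-action game with $O(L/\log\log L)$ players. Finding good equilibria in time $N^{o(\log\log\log N)}$ would thus solve gap 3SAT in time $2^{o(L)}$, which is what Gap-ETH \cite{Din16} excludes. We claim only the reduction. Recent work abandons ETH for a weaker hypothesis \cite{MIT26}, which does not exclude a saving of $\log\log L$ in the exponent.

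\subsection{Related Work}

The closest result is Proposition~1 of \cite{AB17}. It gives a two-action game in which no grid point adjacent to the exact equilibrium is an approximate equilibrium unless $k=\Omega(\sqrt{\log n})$. We borrow its device of observers who bet on a statistic of the other players. That construction uses $\binom{2b}{b}$ observers to constrain $2b$ players. It thus controls only $O(\log n)$ strategies, which cannot force superpolynomial search. Ours controls all but $o(n)$ of them.

The rate $\log\log n/\log n$ is known in statistics. Kotekal \cite{Kot24} showed that it is the optimal accuracy for estimating the noise variance from independent Gaussian observations with bounded means. Lemma~\ref{lem:norm} rests on the same phenomenon. Our observations are dependent and not Gaussian, so we give a direct proof.

The sampling bound in Section~\ref{sec:upper} is a form of the inequality of \cite{BBP17}, proved by Hoeffding's averaging argument \cite{Hoe63}. The subset tests that we use for large $m$ go back to \cite{Alt94}, and similar tests are used in \cite{DP09}.

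\section{Notation and Preliminaries}

Logarithms are in base $2$, except for $\ln$. We write $\Delta_m$ for the set of distributions on $[m]$. A \emph{profile} $x\in\Delta_m^n$ is identified with a product distribution on $[m]^n$, and for $f:[m]^n\to\mathbb R$ we put $f(x)=\E_{s\sim x}f(s)$.

A game consists of payoffs $u_1,\dots,u_n:[m]^n\to[0,1]$. A profile $x$ is an \emph{$\eps$-Nash equilibrium} if $u_i(a,x_{-i})\le u_i(x)+\eps$ for all $i$ and $a$. Its \emph{welfare} is $W(x)=\frac1n\sum_iu_i(x)$, and $\OPT$ is the largest welfare of an exact equilibrium. Thus $x$ is $\eps$-good if it is an $\eps$-Nash equilibrium with $W(x)\ge\OPT-\eps$.

\begin{definition}
Fix $\delta\in(0,1/2)$, and let $\cB$ be a family of events in $[m]^n$. A profile $x$ \emph{avoids} $\cB$ if $\Pr_x(B)\le\delta$ for all $B\in\cB$. It \emph{triggers} $\cB$ if $\Pr_x(B)\ge1-\delta$ for some $B\in\cB$.
\end{definition}

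We use the two quantities
\[
D(n)=\Big\lfloor\frac{\log n}{20\log\log n}\Big\rfloor,\qquad
\Lambda(m,k)=\log\binom{m+k}{k}.
\]
The binomial coefficient counts multisets of size at most $k$ in $[m]$. Hence $\Lambda(m,k)$ is nondecreasing and subadditive in $k$.

A \emph{flat system} is a set of orthonormal vectors in $\{\pm n^{-1/2}\}^n$. If $b$ is a power of two dividing $n$, there is a flat system of size $b$: repeat each row of a $b\times b$ Hadamard matrix $n/b$ times and normalize. The following estimates are proved in Appendix~\ref{app:moments}.

\begin{lemma}\label{lem:moments}
Let $\xi\in\{\pm1\}^n$ have independent coordinates and mean $y$, and put $v=1-\|y\|_2^2/n$. Let $h_1,\dots,h_b$ be a flat system and $y^\circ\in\mathbb R^n$. Put $X_j=\langle h_j,\xi-y^\circ\rangle$ and $z_j=\E X_j$. Then, for $0\le\lambda\le\sqrt n$ and $a_1,\dots,a_b\in[-1,1]$,
\[
\big|\E\cos(\lambda X_j)-e^{-\lambda^2v/2}\cos(\lambda z_j)\big|\le\frac{\lambda^3}{\sqrt n},
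\qquad
\Var\Big(\sum_{j=1}^ba_j\cos(\lambda X_j)\Big)\le2b(\lambda^2+\lambda^4).
\]
\end{lemma}

\section{Upper Bounds by Sampling}\label{sec:upper}

We first show that a coin needs only $O(\sqrt k)$ values to do as well as $k$ samples.

\begin{lemma}\label{lem:grid}
For every $k\ge2$ there is a set $T\subseteq[0,k]$ of size at most $50\sqrt k$ with the following property. For every $p\in[0,1]$ there is a $T$-valued random variable $Y$ such that $\E\varphi(Y)\le\E\varphi(Z)$ for all convex $\varphi$, where $Z\sim\mathrm{Bin}(k,p)$.
\end{lemma}

\begin{proof}
Let $T$ consist of $0$, $k/2$, the numbers $(j/30)^2\le k/2$ with integer $j\ge30$, and the reflections of these about $k/2$. By symmetry, assume $t=kp\le k/2$. Let $Y$ have mean $t$ and be supported on two consecutive points of $T$.

If $t\le1$, then $Y\in\{0,1\}$. At every integer, $\varphi$ is at least the affine function that agrees with it at $0$ and $1$. Taking expectations gives the claim.

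Suppose $t>1$. Since $(2j+1)/900\le j/300$, we have $|Y-t|\le\sqrt t/10$. Let $\sigma^2=\Var Z\ge t/2$. Then $\E(Z-t)^4\le3\sigma^4+\sigma^2\le5\sigma^4$, so H\"older's inequality gives $\E|Z-t|\ge\sigma/\sqrt5$. Hence $\E(Z-t)_+=\E(t-Z)_+\ge\sqrt t/7$.

It follows that $Z'=\E[Z\mid\mathbf 1_{Z>t}]$ takes two values, one at most $t-\sqrt t/7$ and one at least $t+\sqrt t/7$. The support of $Y$ lies between them. Bounding $\varphi$ by its chord, and then using Jensen's inequality, gives $\E\varphi(Y)\le\E\varphi(Z')\le\E\varphi(Z)$.
\end{proof}

\begin{proposition}\label{prop:cover}
Let $\eps\in(0,1)$, $M\ge1$, and let $k>2\eps^{-2}\ln(2M)$ be an integer. There is a set $\cX\subseteq\Delta_m^n$ with
\[
|\cX|\le\min\big\{2^{n\Lambda(m,k)},\ (50\sqrt k)^{(m-1)n}\big\}
\]
such that, for all $f_1,\dots,f_M:[m]^n\to[-1,1]$ and all $x\in\Delta_m^n$, some $x'\in\cX$ satisfies $|f_j(x')-f_j(x)|\le\eps$ for every $j$.
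\end{proposition}

\begin{proof}
Draw independent samples $s_i^t\sim x_i$ for $t\in\mathbb Z_k$, and let $\hat x_i$ be their empirical distribution. For $f:[m]^n\to[-1,1]$, the value $f(\hat x)$ is the average over $\pi\in\mathbb Z_k^n$ of
\[
\frac1k\sum_{t\in\mathbb Z_k}f(s_1^{t+\pi_1},\dots,s_n^{t+\pi_n}).
\]
Each of these is a mean of $k$ independent copies of $f(s)$. Jensen's inequality and Hoeffding's lemma give
\begin{equation}\label{eq:mgf}
\E\,e^{\beta(f(\hat x)-f(x))}\le e^{\beta^2/(2k)}\qquad\text{for all }\beta\in\mathbb R.
\end{equation}
So some $f_j$ deviates by more than $\eps$ with probability at most $2Me^{-k\eps^2/2}<1$. The $k$-uniform profiles therefore give the first bound.

For the second, generate each action from $m-1$ independent coins: play the index of the first head, or $m$ if there is none. Every strategy arises this way, and $f(x)$ becomes a multilinear function $F$ of $(m-1)n$ biases. Apply \eqref{eq:mgf} with the coins in place of the players. Since $e^{\beta F}$ is convex in each bias, we may replace the empirical biases $Z/k$, one at a time, by independent variables $Y/k$ from Lemma~\ref{lem:grid}. This preserves \eqref{eq:mgf}, and the same union bound applies.
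\end{proof}

\begin{corollary}\label{cor:upper}
For some $k=O(\eps^{-2}\log(nm))$, we have $S_\eps(n,m)\le\min\{2^{n\Lambda(m,k)},(50\sqrt k)^{(m-1)n}\}$.
\end{corollary}

\begin{proof}
Apply Proposition~\ref{prop:cover} at an optimal equilibrium, to $W$ and the $nm$ functions $s\mapsto u_i(a,s_{-i})-u_i(s)$.
\end{proof}

\section{Confining a Product Distribution with Few Events}\label{sec:pin}

Throughout this section $\delta\in(0,1/2)$ is fixed, $n$ is sufficiently large in terms of $\delta$ alone, and $D=D(n)$.

\begin{theorem}\label{thm:pin}
Let $b\ge n^{1/3}$ be a power of two dividing $n$. For every $m\ge2$ and $x^*\in\Delta_m^n$, there is a family $\cB$ of at most $2m(b+2)$ events such that $x^*$ avoids $\cB$, and every $x$ that does not trigger $\cB$ satisfies
\[
\frac1n\sum_{i=1}^n\|x_i-x_i^*\|_2^2\le\frac{81}{\delta D}.
\]
\end{theorem}

\subsection{Testing the Norm of the Mean}

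We identify a product distribution on $\{\pm1\}^n$ with its mean $y$. The quantity $\|y\|_2^2$ is not multilinear, so it is not the expectation of any function of one sample. It can nevertheless be bounded by a family of tests.

\begin{lemma}\label{lem:norm}
Let $h_1,\dots,h_b$ be a flat system with $b\ge n^{1/3}$, let $y^\circ\in[-1,1]^n$, and let $\tau\in[0,1]$. There is a family $\cB$ of $b+1$ events in $\{\pm1\}^n$ such that:
\begin{enumerate}[label=(\alph*)]
\item if $\|y\|_2^2=\tau n$ and $\langle h_j,y-y^\circ\rangle=0$ for all $j$, then $y$ avoids $\cB$;
\item if $y$ does not trigger $\cB$, then $\|y\|_2^2/n\le\tau+80/(\delta D)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Use the notation $X_j,z_j,v$ of Lemma~\ref{lem:moments}. Put $v^\circ=1-\tau$, $\eta=n^{-1/8}$ and $I=\{0,\frac1D,\frac2D,\dots,1\}$, and let
\[
\psi(\lambda)=\frac1b\sum_{j=1}^b\cos(\lambda X_j),\qquad
\phi(\lambda)=\frac1b\sum_{j=1}^b\cos(\lambda z_j).
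\]
The events, which do not depend on $y$, are
\[
B_0=\Big\{\max_{\lambda\in I}\big|\psi(\lambda)-e^{-\lambda^2v^\circ/2}\big|>2\eta\Big\},
\qquad
B_j=\{|X_j|>\delta^{-1/2}\}\quad(1\le j\le b).
\]
Call a sample \emph{typical} if $|\psi(\lambda)-e^{-\lambda^2v/2}\phi(\lambda)|\le\eta$ for all $\lambda\in I$. By Lemma~\ref{lem:moments}, each $\psi(\lambda)$ has bias at most $n^{-1/2}\le\eta/2$ and variance at most $4/b$. By Chebyshev's inequality, for every $y$ the sample is atypical with probability at most $16(D+1)n^{-1/12}\le\delta$. Note also that $\Var X_j=v\le1$.

\medskip\noindent\emph{Part (a).}
Here $z_j=0$ for all $j$, and $v=v^\circ$. No typical sample lies in $B_0$, and $\Pr(B_j)\le\delta$ for $j\ge1$ by Chebyshev's inequality.

\medskip\noindent\emph{Part (b).}
Let $\theta=v^\circ-v=\|y\|_2^2/n-\tau$. We may assume $0<\theta\le1$. Put $A=2\delta^{-1/2}$. If $|z_j|>A$, then $\Pr(B_j)\ge1-\delta$ by Chebyshev's inequality. Hence
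\begin{equation}\label{eq:bounded}
|z_j|\le A\qquad\text{for all }j.
\end{equation}
Since $\Pr(B_0)<1-\delta$, some typical sample lies outside $B_0$. For $\lambda\in I$ this gives $|e^{-\lambda^2v/2}\phi(\lambda)-e^{-\lambda^2v^\circ/2}|\le4\eta$, with room to spare. Therefore
\begin{equation}\label{eq:match}
|\phi(\lambda)-e^{-\lambda^2\theta/2}|\le7\eta\qquad\text{for all }\lambda\in I.
\end{equation}

We play \eqref{eq:bounded} against \eqref{eq:match} using the nonnegative function
\[
P(t)=\sin^{2D}\Big(\frac t{2D}\Big)=4^{-D}\sum_{\ell=-D}^D(-1)^\ell\binom{2D}{D+\ell}\cos\Big(\frac{\ell t}D\Big).
\]
Its frequencies lie in $\pm I$, and the absolute values of its coefficients sum to $1$. Let $G$ be a standard Gaussian, so that $\E\cos(\lambda\sqrt\theta G)=e^{-\lambda^2\theta/2}$. Then
\[
\E P(\sqrt\theta G)\le\frac1b\sum_{j=1}^bP(z_j)+7\eta
\le\Big(\frac A{2D}\Big)^{2D}+7\eta
\le2\Big(\frac A{2D}\Big)^{2D}.
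\]
The last step uses $A\ge1$ and $(2D)^{-2D}\ge(\log n)^{-2D}\ge n^{-1/10}\ge7\eta$.

If $4A\le|t|\le\pi D$, then $|\sin(t/(2D))|\ge|t|/(\pi D)\ge A/D$, so $P(t)\ge4^D(A/(2D))^{2D}$. Markov's inequality gives
\[
\Pr\big(4A\le\sqrt\theta\,|G|\le\pi D\big)\le2\cdot4^{-D}.
\]
For large $n$, this event contains the event $4A/\sqrt\theta\le|G|\le4A/\sqrt\theta+1$. The right endpoint is at most $5A/\sqrt\theta$, so the probability is at least $\frac12\exp(-25A^2/(2\theta))$. Comparing the two bounds,
\[
\theta\le\frac{25A^2}{2(D-1)\ln4}\le\frac{20A^2}D=\frac{80}{\delta D}.\qedhere
\]
\end{proof}

The proof still works if the maximum in the definition of $B_0$ is evaluated with additive error at most $\eta$. We use this in Section~\ref{sec:sat}.

\subsection{Proof of Theorem~\ref{thm:pin}}

\paragraph{Two actions.}
Let the actions be $\pm1$, and let the target have mean $y^*$. Apply Lemma~\ref{lem:norm} with $y^\circ=y^*$ and $\tau=\|y^*\|_2^2/n$, and add the event
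\[
\{|\langle\xi-y^*,y^*\rangle|>\sqrt{n/\delta}\}.
\]
The inner product has variance at most $n$ under every product distribution. So $y^*$ avoids all $b+2$ events. If $y$ does not trigger them, then Chebyshev's inequality gives $|\langle y-y^*,y^*\rangle|\le2\sqrt{n/\delta}$, and hence
\begin{equation}\label{eq:binary}
\|y-y^*\|_2^2=\|y\|_2^2-\|y^*\|_2^2-2\langle y-y^*,y^*\rangle
\le\frac{80n}{\delta D}+4\sqrt{\frac n\delta}\le\frac{81n}{\delta D}.
\end{equation}

\paragraph{More actions.}
Let $M<2m$ be the least power of two with $M\ge m$, and let $\chi_1,\dots,\chi_M\in\{\pm1\}^M$ be the rows of a Hadamard matrix. View each strategy as a vector in $\mathbb R^M$ by padding with zeros. For each $r$, the signs $\chi_r(s_1),\dots,\chi_r(s_n)$ are independent, with means $\langle\chi_r,x_i\rangle$.

Apply the two-action construction to each of these $M$ sign vectors, with the target given by $x^*$. This yields $M(b+2)$ events, which $x^*$ avoids. If $x$ does not trigger them, then Parseval's identity and \eqref{eq:binary} give
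\[
\sum_{i=1}^n\|x_i-x_i^*\|_2^2=\frac1M\sum_{r=1}^M\sum_{i=1}^n\langle\chi_r,x_i-x_i^*\rangle^2\le\frac{81n}{\delta D}.
\]
This proves the theorem.\qed

\section{Lower Bounds on Exhaustive Search}\label{sec:lower}

From now on, fix $\eps\in(0,1)$, a rational $\delta$ with $0<\delta\le(1-\eps)/10$, and an integer $r$ with $(\eps/(1-2\delta))^r\le\delta$.

\subsection{From Events to Games}

\begin{lemma}\label{lem:game}
Let $\cB$ be a nonempty family of events in $[m]^{n_0}$, and put $n_1=r\lceil|\cB|/(m-1)\rceil$. For every $n\ge\max\{n_0+n_1,\,n_1/\delta\}$, there is a game with $n$ players and $m$ actions such that:
\begin{enumerate}[label=(\alph*)]
\item if some profile avoids $\cB$, then $\OPT\ge1-\delta$;
\item every $\eps$-Nash equilibrium whose first $n_0$ strategies trigger $\cB$ has welfare at most $2\delta$.
\end{enumerate}
In particular, if some profile avoids $\cB$, then no $\eps$-good profile triggers $\cB$.
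\end{lemma}

\begin{proof}
The last $n_1$ players are \emph{referees}. One action of each referee is to \emph{pass}. Each of its other $m-1$ actions is a bet on an event of $\cB$, with repetitions allowed. We assign the bets so that every event is available to at least $r$ referees.

Passing pays $\delta$. A bet on $B$ pays $1$ if the actions of the first $n_0$ players lie in $B$, and $0$ otherwise. Every other player receives $1$ if all referees pass, and $0$ otherwise. These players are always indifferent among their own actions.

If the first $n_0$ players avoid $\cB$, then passing is a best response for every referee. This gives an exact equilibrium of welfare at least $1-n_1/n\ge1-\delta$, proving (a).

Suppose instead that $\Pr(B)\ge1-\delta$ for some $B$. A referee who can bet on $B$ and passes with probability $p$ has regret at least $p(1-2\delta)$, so $p\le\eps/(1-2\delta)$. By independence, all referees pass with probability at most $\delta$. The welfare is then at most $\delta+n_1/n\le2\delta$, proving (b).

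The last claim follows because $1-\delta-\eps>2\delta$.
\end{proof}

\subsection{A Fixed Number of Actions}

For large $n$, let $b$ be the largest power of two at most $\sqrt n$. A family of at most $2m(b+2)$ events needs at most $r(4b+8)$ referees. Let $n_0=n-O(\sqrt n)$ be the largest multiple of $b$ at most $n-r(4b+8)$, and put $\rho^2=81/(\delta D(n_0))$.

Theorem~\ref{thm:pin} and Lemma~\ref{lem:game} give, for every $m\ge2$ and $x^*\in\Delta_m^{n_0}$, an $n$-player game $G(x^*)$ in which every $\eps$-good profile $x$ satisfies
\begin{equation}\label{eq:ball}
\sum_{i=1}^{n_0}\|x_i-x_i^*\|_2^2\le\rho^2n_0.
\end{equation}

\begin{theorem}\label{thm:fixed}
For every $m\ge2$ and $\eps\in(0,1)$, there are $c,C>0$ such that, for all large $n$,
\[
\Big(\frac{c\log n}{\log\log n}\Big)^{(m-1)n/2}\le S_\eps(n,m)\le(C\log n)^{(m-1)n/2}.
\]
The lower bound also holds for the length of a random list that, for each game, contains an $\eps$-good profile with probability at least $1/2$.
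\end{theorem}

\begin{proof}
The upper bound is Corollary~\ref{cor:upper}. For the lower bound, draw $x_1^*,\dots,x_{n_0}^*$ independently and uniformly from $\Delta_m$. The first $m-1$ coordinates of $x_i^*$ have density at most $(m-1)!$. So, for any fixed profile $x$,
\[
\E\,e^{-\|x_i-x_i^*\|_2^2/\rho^2}\le(m-1)!\,(\pi\rho^2)^{(m-1)/2}.
\]
By \eqref{eq:ball} and Markov's inequality,
\[
\Pr\big(x\text{ is $\eps$-good for }G(x^*)\big)\le\Big(e\,(m-1)!\,(\pi\rho^2)^{(m-1)/2}\Big)^{n_0}.
\]
By a union bound, a list that succeeds with probability $1/2$ has length at least half the reciprocal of this quantity. Now use $\rho^{-2}=\Theta(\log n/\log\log n)$. Replacing $n_0$ by $n$ changes the bound by a factor $2^{o(n)}$, which is absorbed in $c$.
\end{proof}

\subsection{An Arbitrary Number of Actions}

When $m$ grows, we replace volume by a packing of the simplex. The following standard construction is given in Appendix~\ref{app:packing}.

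\begin{lemma}\label{lem:packing}
For all $m\ge2$ and $k\ge1$, there is a set $\cP\subseteq\Delta_m$ with $\log|\cP|\ge\Lambda(m,k)/72$ whose points have pairwise squared Euclidean distance at least $1/(2k)$. If $m\ge2k$, its points have support size $k$ and pairwise total variation distance at least $1/4$.
\end{lemma}

\begin{theorem}\label{thm:general}
For every $\eps\in(0,1)$ there are $c,C>0$ such that, for all large $n$ and all $m\ge2$,
\[
cn\,\Lambda\Big(m,\Big\lceil\log m+\frac{\log n}{\log\log n}\Big\rceil\Big)
\le\log S_\eps(n,m)\le
Cn\,\Lambda\big(m,\lceil\log m+\log n\rceil\big).
\]
The lower bound also holds for random lists.
\end{theorem}

By subadditivity, the two sides differ by a factor $O(\log\log n)$. Both are $\Theta(nm\log\log n)$ when $m\le(\log n)^{1-\Omega(1)}$, and both are $\Theta(n\log^2m)$ when $m\ge n^{\Omega(1)}$.

\begin{proof}
The upper bound follows from Corollary~\ref{cor:upper} and subadditivity.

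For the lower bound we use two constructions. In each, $n_0\ge n/3$, and the targets $x_1^*,\dots,x_{n_0}^*$ are independent and uniform in a set $\cP$ from Lemma~\ref{lem:packing} with $|\cP|\ge16$. We show that, in every $\eps$-good profile, at least half of the $x_i$ with $i\le n_0$ have $x_i^*$ as their unique nearest point of $\cP$ in a suitable metric. A fixed profile is then $\eps$-good with probability at most
\[
2^{n_0}|\cP|^{-n_0/2}\le|\cP|^{-n_0/4},
\]
and so $\log S_\eps(n,m)=\Omega(n\Lambda(m,k))$ for the parameter $k$ of the packing.

\medskip\noindent\emph{First construction.}
Use the games $G(x^*)$ and $k=k_1=\lfloor1/(17\rho^2)\rfloor$. By \eqref{eq:ball}, at least half of the $x_i$ are within distance $\sqrt2\rho$ of $x_i^*$. Distinct points of $\cP$ are more than $2\sqrt2\rho$ apart, which gives the claim. We have $|\cP|\ge16$ for large $n$, since $k_1\to\infty$.

\medskip\noindent\emph{Second construction.}
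Let $g=\lceil400/\delta\rceil$. Suppose $m\ge m_0$ for a large constant $m_0=m_0(\eps)$, and take $k=k_2=\lfloor\log m/(2g)\rfloor$. Let $n_0$ be the largest multiple of $g$ at most $n/2$, and split the first $n_0$ players into groups of size $g$. For each group $J$ and each choice of sets $A_i\subseteq\operatorname{supp}x_i^*$, $i\in J$, include the event
\[
\sum_{i\in J}\mathbf 1[s_i\in A_i]<\sum_{i\in J}x_i^*(A_i)-\frac g{40}.
\]
There are at most $n2^{k_2g}\le n\sqrt m$ events. They need at most $\delta n$ referees, so Lemma~\ref{lem:game} applies.

The left side has variance at most $g/4$, so it deviates from its mean by $g/40$ or more with probability at most $\delta$. Thus $x^*$ avoids the events. Moreover, a profile $x$ that does not trigger them satisfies
\[
\sum_{i\in J}\big(x_i^*(A_i)-x_i(A_i)\big)\le g/20
\]
for all choices of the $A_i$. Taking $A_i=\{a:x_i^*(a)>x_i(a)\}$ shows that the average total variation distance between $x_i$ and $x_i^*$ is at most $1/20$. At least half of these distances are then at most $1/10$. Since points of $\cP$ are at least $1/4$ apart, the claim follows.

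\medskip
Put $k_2=0$ if $m<m_0$. In all cases $\log m+\log n/\log\log n=O(\max\{k_1,k_2\})$, and subadditivity completes the proof.
\end{proof}

\section{Applications}

\subsection{Minmax Values}\label{sec:minmax}

Suppose that $n$ players with $m$ actions wish to punish a further player, who has $K$ actions and payoff $u:[K]\times[m]^n\to[0,1]$. An \emph{$\eps$-optimal punishment} is a profile $x$ that minimizes $\max_au(a,x)$ up to additive error $\eps$.

\begin{corollary}
Fix $m\ge2$ and $\eps\in(0,1)$, and let $4m\sqrt n\le K\le n^{O(1)}$. The smallest set containing an $\eps$-optimal punishment for every $u$ has size $(\log n)^{((m-1)/2+o(1))n}$.
\end{corollary}

\begin{proof}
The upper bound is Proposition~\ref{prop:cover}. For the lower bound, let the functions $u(a,\cdot)$ be the indicators of the events defining $G(x^*)$, repeated if necessary. The minimum is at most $\delta$, and $\delta+\eps<1-\delta$. So an $\eps$-optimal punishment does not trigger the events, and satisfies \eqref{eq:ball}. The proof of Theorem~\ref{thm:fixed} now applies.
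\end{proof}

\subsection{Encoding Satisfiability with Few Players}\label{sec:sat}

Fix constants $d$ and $\gamma>0$. An instance of \emph{gap 3SAT} is a formula on $L$ variables, with three literals per clause and at most $d$ occurrences of each variable. It is promised either to be satisfiable, or to have at least $\gamma L$ violated clauses under every assignment.

We use the following theorem of Spencer \cite{Spe85}: for every matrix $A\in[-1,1]^{n\times n}$, there is $\sigma\in\{\pm1\}^n$ with $\|A\sigma\|_\infty\le6\sqrt n$.

\begin{theorem}\label{thm:sat}
In deterministic time $2^{O(L/\log\log L)}$, one can map a gap 3SAT instance to the payoff table of a two-action game with $O(L/\log\log L)$ players, with the following properties. If the formula is satisfiable, then $\OPT\ge1-\delta$. Otherwise, every $\eps$-Nash equilibrium has welfare at most $2\delta$.
\end{theorem}

\begin{proof}
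We store $\Theta(\log\log n)$ bits in each of $n/4$ Hadamard coefficients of the mean vector of $n$ players.

Let $\alpha\in(0,1/2)$ be a constant that is small in terms of $d$ and $\gamma$, and let $Q$ be an even integer with $\pi/(Q-1)\le\alpha$. Put $\lambda_\ell=12\pi Q^{\ell-1}$. For a power of two $n$, let $t$ be the largest index with $\lambda_t^2\le\alpha\delta D(n)/80$. Then $t=\Theta(\log\log n)$. Take the least $n$ with $nt/4\ge L$, so that $n=O(L/\log\log L)$. Index the variables by pairs $(j,\ell)\in[n/4]\times[t]$, and let $h_1,\dots,h_n$ be a flat system.

\medskip\noindent\emph{Encoding.}
Given an assignment $w$, padded with zeros, define for $j\le n/4$
\[
z_j=\frac1{12}\sum_{\ell=1}^tw_{j\ell}\,Q^{1-\ell}\in\Big[0,\frac16\Big],
\qquad
z_{n/4+j}=\sqrt{\frac1{36}-z_j^2}.
\]
Since $Q$ is even, $\lambda_\ell z_j$ is within $\alpha$ of $\pi w_{j\ell}$ modulo $2\pi$. By Spencer's theorem there are signs $\sigma_j$ such that
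\[
y(w)=\sum_{j\le n/2}\sigma_jz_jh_j\in[-1,1]^n.
\]
This vector has squared norm $n/144$ and is orthogonal to $h_j$ for $j>n/2$. Take the events of Lemma~\ref{lem:norm} for these last $n/2$ vectors, with $y^\circ=0$ and $\tau=1/144$. Every $y(w)$ avoids them.

\medskip\noindent\emph{Reading.}
Define
\[
R_{j\ell}(\xi)=e^{\lambda_\ell^2(1-\tau)/2}\cos\big(\lambda_\ell\langle h_j,\xi\rangle\big).
\]
We have $|R_{j\ell}|\le e^{D(n)}=n^{o(1)}$. By Lemma~\ref{lem:moments}, uniformly over all means $y$,
\[
\E R_{j\ell}=e^{\lambda_\ell^2(\|y\|_2^2/n-\tau)/2}\cos\big(\lambda_\ell\langle h_j,y\rangle\big)+o(1).
\]
For $y=y(w)$ this is within $2\alpha$ of $(-1)^{w_{j\ell}}$, because the cosine is even. If $y$ does not trigger the events, then the exponential factor is at most $e^{\alpha/2}$, so $|\E R_{j\ell}|\le1+\alpha$.

\medskip\noindent\emph{Checking.}
Use three groups of $n$ players. Each group has its own copy of the events and its own vector $R^g$ of readings, $g=1,2,3$. Let $v(C,g)$ be the variable in the $g$-th literal of clause $C$. Let $e_{C,g}$ be $1$ if that literal is positive, and $-1$ otherwise. Define
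\[
F(p^1,p^2,p^3)=\sum_C\prod_{g=1}^3\frac{1+e_{C,g}\,p^g_{v(C,g)}}2+\frac d2\sum_v\big(2-p_v^1p_v^2-p_v^1p_v^3\big).
\]
Read $+1$ as false and $-1$ as true. Then $F$ vanishes on three copies of a satisfying assignment. On any sign vectors, $F$ is at least the number of clauses violated by $p^1$. Since $F$ is affine in each coordinate, in the unsatisfiable case $F\ge\gamma L$ on all of $[-1,1]^{3L}$. Moving every coordinate by at most $2\alpha$ within $[-2,2]$ changes $F$ by $O(\alpha dL)$. We choose $\alpha$ so that this change is at most $\gamma L/4$.

Let $V=F(R^1,R^2,R^3)$. Each monomial uses each group at most once, so independence gives $\E V=F(\E R^1,\E R^2,\E R^3)$. Given two of the groups, $V$ is affine in the readings of the third, with coefficients of size $n^{o(1)}$. Split this sum into its $t$ frequencies and apply Lemma~\ref{lem:moments} to each. The conditional variance is then at most $n^{1+o(1)}$. The Efron--Stein inequality over the three groups gives $\Var V\le n^{1+o(1)}=o(L^2)$.

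Add the event $\{V>\gamma L/2\}$. If $w$ satisfies the formula, then three copies of $y(w)$ have $\E V\le\gamma L/4$ and avoid all the events. In the unsatisfiable case, a profile that triggers none of the earlier events has $\E V\ge3\gamma L/4$, and so triggers the last one.

There are $O(n)$ events, so Lemma~\ref{lem:game} gives a game with $O(n)$ players and the stated properties. It suffices to evaluate $V$ and the statistic defining $B_0$ to accuracy $1/n$, and the other events are exact rational comparisons. Each entry of the table is therefore computable in time $\mathrm{poly}(n)$.
\end{proof}

\section{Open Problems}

The two sides of Theorem~\ref{thm:general} differ by a factor $\Theta(\log\log n)$ when, for example, $m=\log^2n$. The lower bound of \cite{Kot24} suggests that Lemma~\ref{lem:norm} cannot be improved with tests of the same kind. Can the sampling bound be improved instead?

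We have treated $\eps$ as a constant. It would be useful to know $S_\eps(n,m)$ when $\eps$ tends to zero with $n$.

Finally, our unconditional bounds apply only to oblivious algorithms. We do not know whether an algorithm that reads the payoff table can find an $\eps$-good profile of a two-action game in polynomial time. By Theorem~\ref{thm:sat}, such an algorithm would solve gap 3SAT in time $2^{O(L/\log\log L)}$.

\appendix

\section{Proof of Lemma~\ref{lem:moments}}\label{app:moments}

Let $\zeta_l=\xi_l-y_l$ and $v_l=\E\zeta_l^2=1-y_l^2$. Then $\E|\zeta_l|^3\le2$. For $|t|\le1$, comparing both terms with $1-t^2v_l/2$ gives
\[
\big|\E e^{\mathrm it\zeta_l}-e^{-t^2v_l/2}\big|\le\frac{|t|^3}3+\frac{t^4}8\le|t|^3.
\]
Take $t=\lambda h_{jl}$ and multiply over $l$. All factors have modulus at most $1$, and $\sum_lh_{jl}^2v_l=v$. Hence
\[
\big|\E e^{\mathrm i\lambda(X_j-z_j)}-e^{-\lambda^2v/2}\big|\le\lambda^3/\sqrt n.
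\]
Multiplying by $e^{\mathrm i\lambda z_j}$ and taking real parts proves the first estimate.

For the second, view $F(\xi)=\sum_ja_j\cos(\lambda X_j)$ as a smooth function on $\mathbb R^n$. Since the $h_j$ are orthonormal, $\|\nabla F\|_2^2\le\lambda^2b$ everywhere. Also $|\partial_l^2F|\le\lambda^2b/n$. Let $\xi^{(l)}$ be $\xi$ with coordinate $l$ flipped. Taylor's theorem gives
\[
|F(\xi^{(l)})-F(\xi)|\le2|\partial_lF(\xi)|+2\lambda^2b/n.
\]
By the Efron--Stein inequality,
\[
\Var F\le\frac14\sum_{l=1}^n\E\big(F(\xi^{(l)})-F(\xi)\big)^2
\le2\lambda^2b+\frac{2\lambda^4b^2}n\le2b(\lambda^2+\lambda^4).
\]
This proves the lemma.\qed

\section{Proof of Lemma~\ref{lem:packing}}\label{app:packing}

For all $q\ge2$ and $\ell\ge1$, the Gilbert--Varshamov bound gives a $q$-ary code of length $\ell$, distance at least $\ell/4$ and size at least $q^{\ell/6}$. This holds because the $q$-ary entropy of $1/4$ is at most $5/6$.

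Suppose $m\ge2k$. Take $q=\lfloor m/k\rfloor$ and $\ell=k$, and identify $[k]\times[q]$ with a subset of $[m]$. Map a codeword $w$ to the uniform distribution on $\{(i,w_i):i\in[k]\}$. Distinct images have total variation distance at least $1/4$ and squared Euclidean distance at least $1/(2k)$. Moreover,
\[
\Lambda(m,k)\le k\log\big(e(q+2)\big)\le4k\log q\le24\log|\cP|.
\]

Suppose $m<2k$. Take $\ell=\lfloor m/2\rfloor$ and $q=1+\lfloor\sqrt{k/\ell}\rfloor\ge2$. Map a codeword $w\in\{0,\dots,q-1\}^\ell$ to the distribution that gives the pair $\{2i-1,2i\}$ total mass $1/\ell$, with a fraction $w_i/(q-1)$ of it on $2i$. Distinct images have squared distance at least $1/(2\ell(q-1)^2)\ge1/(2k)$. Since $2\ell\le m\le3\ell$ and $k\le\ell q^2$,
\[
\Lambda(m,k)\le m\log\big(e(1+k/m)\big)\le3\ell\log\big(e(1+q^2/2)\big)\le12\ell\log q\le72\log|\cP|.
\]
This proves the lemma.\qed

\end{document}
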